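\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\dcover}{\Sigma_2}

\title{Heegaard genus two, bridge index, and $\SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin and Sivek showed that the fundamental group of a closed, orientable 3-manifold of Heegaard genus 2 has a non-abelian $\SU(2)$ representation whenever its abelianization has order $1$, $3$, or $5$.  We give a short proof which treats the three orders together.  In place of their argument with Stein fillings and Donaldson invariants, we use the fact, due to Ghosh and Li, that the bridge index of a knot bounds the torsion in its instanton knot homology.
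\end{abstract}

\maketitle

\section{Introduction}

A long-standing question asks whether the fundamental group of every homology 3-sphere other than $S^3$ has a non-abelian representation in $\SU(2)$.  Gauge theory has produced such representations for several families, among them surgeries on knots \cite{km-su2}, branched double covers of knots \cite{zentner}, and toroidal homology spheres \cite{lpcz}.  Baldwin and Sivek did the same for manifolds of Heegaard genus 2, where they could also allow a small amount of homology.  The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.1]{bs-genus}}] \label{thm:main}
If $Y$ is a closed, orientable 3-manifold of Heegaard genus 2 and $|H_1(Y;\Z)| \in \{1,3,5\}$, then some homomorphism $\pi_1(Y) \to \SU(2)$ has non-abelian image.
\end{theorem}

A manifold with no such homomorphism is called \emph{$\SU(2)$-abelian}.  The proof in \cite{bs-genus} writes a putative counterexample as the branched double cover $\dcover(K)$ of a 3-bridge knot, and then gives a separate argument for each order.  Orders $1$ and $3$ come down to the facts that instanton knot homology $\KHI$ detects the unknot \cite{km-excision} and the trefoils \cite{bs-trefoil}.  Order $5$ is much harder.  There $K$ turns out to be an instanton L-space knot, and one has to rule out the possibility that its genus is at least 3.  Baldwin and Sivek do this by bounding the signature of $K$ with the Casson--Lin invariant, using strong quasipositivity to build a Stein filling of $Y$ with $b_2^+>0$, closing this up to a symplectic 4-manifold, and comparing a vanishing theorem with a nonvanishing theorem for its Donaldson invariants.

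Our main observation is that this whole construction can be skipped, because $K$ has only three bridges.  That limits the gaps between the Alexander gradings in which $\KHI(K)$ is nonzero, and when there are at most five such gradings it leads quickly to $g(K) \leq 2$.  The outcome is a statement about knots alone.

\begin{theorem} \label{thm:knots}
Let $K \subset S^3$ be a knot of bridge index at most $3$ such that
\[ \dim_\C \KHI(K) \leq \det(K) \leq 5. \]
Then $K$ is the unknot, a trefoil, the figure eight, or one of the torus knots $T_{\pm2,5}$.
\end{theorem}

The limit on the gaps comes from an inequality between torsion order and bridge index which holds for all knots.  Juh\'asz, Miller, and Zemke \cite{jmz} discovered it in knot Floer homology, and related it to gaps in the Alexander polynomials of L-space knots.  Ghosh and Li \cite{ghosh-li} proved the instanton version shortly after \cite{bs-genus} appeared.  They combined it with a parity argument to study surgeries on alternating knots of bridge index at most 3, and that application is the closest precedent for ours.

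We also shorten the passage from $Y$ to $\KHI(K)$.  This requires certain representations of the knot group to be nondegenerate, which is checked in \cite{bs-genus} by extending a computation of Heusener and Klassen \cite{heusener-klassen} with Wirtinger presentations.  Here it follows in a few lines from the fact that $\pi_1(Y)$ has two generators.

The plan of passing to the branch knot and comparing $\dim\KHI(K)$ with $\det(K)$ is that of \cite{bs-genus}, though we use no result from that paper.  Like Baldwin and Sivek, we rely on Kronheimer and Mrowka's foundational work on $\KHI$, and we recognize $T_{\pm2,5}$ by means of theorems of Li and Liang \cite{li-liang} and of Farber, Reinoso, and Wang \cite{frw}; see also \cite{bs-take}.  The proof is therefore still gauge-theoretic.  The Floer-theoretic results we quote are all stated in Theorems~\ref{thm:km-bound}, \ref{thm:khi}, \ref{thm:minus}, \ref{thm:ghosh-li}, and \ref{thm:l-space}.

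\subsection*{Organization}

Section~\ref{sec:covers} bounds $\dim \KHI(K)$ when $\dcover(K)$ is $\SU(2)$-abelian.  Section~\ref{sec:bridge} explains how the bridge index constrains the Alexander grading.  Theorems~\ref{thm:knots} and \ref{thm:main} are proved in Section~\ref{sec:135}.

\section{From $\SU(2)$-abelian 3-manifolds to instanton knot homology} \label{sec:covers}

We identify $\SU(2)$ with the unit quaternions and $\su(2)$ with the imaginary ones.  For a knot $K \subset S^3$ with a chosen meridian $\mu$, let $\sR(K,i)$ be the set of homomorphisms $\rho: \pi_1(S^3\setminus K) \to \SU(2)$ with $\rho(\mu)=i$.  The circle $\{e^{i\theta}\}$ acts on this set by conjugation.  An irreducible $\rho \in \sR(K,i)$ is \emph{nondegenerate} if restriction to the meridian gives an isomorphism
\begin{equation} \label{eq:restriction}
H^1(S^3\setminus K;\su(2)_\rho) \to H^1(\mu;\su(2)_\rho) \cong \R.
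\end{equation}
It is enough for this map to be injective.  Indeed, its domain is never zero, since by Poincar\'e duality it has 1-dimensional image in $H^1(\partial N(K);\su(2)_\rho) \cong \R^2$.

\begin{theorem}[{\cite[\S4.2]{km-alexander}}] \label{thm:km-bound}
If the irreducible elements of $\sR(K,i)$ are all nondegenerate and form $n<\infty$ orbits, then $\dim_\C \KHI(K) \leq 2n+1$.
\end{theorem}

We will verify these hypotheses by working in the branched double cover.  The count of orbits below is well known, cf.\ \cite[Theorem~10]{klassen} and \cite[\S3]{zentner}, and a related bound for knots in rational homology spheres appears in \cite[\S4]{blsy}.

\begin{proposition} \label{prop:dimension}
Let $K \subset S^3$ be a knot whose determinant $p$ is either $1$ or an odd prime.  If $Y=\dcover(K)$ is $\SU(2)$-abelian and $\pi_1(Y)$ is generated by two elements, then $\dim_\C\KHI(K) \leq p$.
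\end{proposition}

\begin{proof}
Let $G$ be the quotient of $\pi_1(S^3\setminus K)$ by the normal closure of $\mu^2$.  Then $H=\pi_1(Y)$ is an index-2 subgroup of $G$ which does not contain $\mu$.  Conjugation by $\mu$ acts on $H_1(Y) \cong \Z/p\Z$ as the covering involution $\iota$ does, and $\iota_*=-1$ because $1+\iota_*$ factors through $H_1(S^3)=0$.  We fix an element $h \in H$ which generates $H_1(Y)$.

Given $\rho \in \sR(K,i)$, the adjoint representation $\Ad\rho$ kills $\mu^2$ and so defines a homomorphism $\bar\rho: G \to \SO(3)$.  We can recover $\rho$ from $\bar\rho$, since two lifts differ by a character $\pi_1(S^3\setminus K) \to \{\pm1\}$, and such a character is determined by its value on $\mu$.  The restriction $\bar\rho|_H$ lifts to $\SU(2)$ because $H^2(Y;\Z/2\Z)=0$, so by hypothesis it factors through $H_1(Y)$.  Thus $\rho$ is determined by the rotation $R=\bar\rho(h)$, which satisfies
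\[ R^p = 1, \qquad \Ad_i \circ R \circ \Ad_i^{-1} = R^{-1}. \]
If $R=1$ then $\rho$ takes values in $\{\pm1,\pm i\}$ and is reducible.  Otherwise $R$ is a rotation through an angle $2\pi k/p$, with $1 \leq k \leq \frac{1}{2}(p-1)$, about a unique unit vector $v$.  The second relation says that $\Ad_i v=-v$, so $v$ is orthogonal to $i$.  The circle $\{e^{i\theta}\}$ acts transitively on such vectors, and hence there are at most $\frac{1}{2}(p-1)$ irreducible orbits.

Now let $\rho$ be irreducible.  As a representation of $H$ we have $\su(2)_{\bar\rho} \cong \R \oplus \C_\chi$, where $\chi: H \to \C^\times$ is a character of order $p$.  The group $H^1(H;\R)$ vanishes because $H_1(Y)$ is finite, and $H^1(H;\C_\chi)$ vanishes by Lemma~\ref{lem:two-generators} below.  Restriction to a finite-index subgroup is injective on cohomology in characteristic zero, so
\[ H^1(G;\su(2)_{\bar\rho}) = 0. \]
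Any class in the kernel of \eqref{eq:restriction} is represented by a cocycle $\xi$ with $\xi(\mu)=0$.  The homomorphism
\[ (\xi,\Ad\rho): \pi_1(S^3\setminus K) \to \su(2) \rtimes \SO(3) \]
then kills $\mu^2$, so $\xi$ descends to $G$ and is therefore a coboundary.  This shows that $\rho$ is nondegenerate, and Theorem~\ref{thm:km-bound} gives the desired bound.
\end{proof}

It remains to prove the lemma.  We use the familiar device of reducing modulo $1-\zeta$, where $\zeta = e^{2\pi i/p}$; with only two generators it takes a very simple form.

\begin{lemma} \label{lem:two-generators}
Let $p$ be a prime, and let $H$ be a group with two generators which does not surject onto $(\Z/p\Z)^2$.  Then $H^1(H;\C_\chi)=0$ for every character $\chi: H \to \C^\times$ of order $p$.
\end{lemma}

\begin{proof}
A cocycle $\xi$ satisfies $\xi(xy) = \xi(x)+\chi(x)\xi(y)$, so it is determined by its values on the two generators.  Thus the cocycles form a subspace of $\C^2$, in which the coboundaries form a line since $\chi \neq 1$.  If $H^1(H;\C_\chi) \neq 0$ then this subspace is all of $\C^2$, and there are cocycles $\xi_1$ and $\xi_2$ whose values on the generators are $(1,0)$ and $(0,1)$ respectively.  By the cocycle identity, all of their values lie in $\Z[\zeta]$.  The ring map $\Z[\zeta] \to \Z/p\Z$ sending $\zeta$ to $1$ turns them into homomorphisms $H \to \Z/p\Z$, and together these give a surjection $H \to (\Z/p\Z)^2$, contrary to hypothesis.
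\end{proof}

\section{Instanton knot homology and bridge index} \label{sec:bridge}

The vector space $\KHI(K)$ is the direct sum of its Alexander summands $\KHI(K,i)$, $i\in\Z$.  From now on we let $g$ be the Seifert genus of $K$, and we write
\[ d_i = \dim_\C \KHI(K,i), \qquad \Delta_K(t) = \sum_i a_it^i, \]
where the Alexander polynomial is normalized to be symmetric with $\Delta_K(1)=1$.

\begin{theorem}[\cite{km-excision,km-alexander,lim}] \label{thm:khi}
For every knot $K \subset S^3$ we have $d_i=d_{-i}$ and $d_i \geq |a_i|$ for all $i$, and $d_i=0$ for $|i|>g$.  Moreover $d_g \geq 1$, and if $d_g=1$ then $K$ is fibered.
\end{theorem}

The bridge index enters through the minus version of instanton knot homology, which was constructed by Li.  Conventions for it differ by mirroring, but this changes neither the numbers $d_i$ nor the bridge index.

\begin{theorem}[\cite{li-minus}] \label{thm:minus}
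To each knot $K \subset S^3$ there is associated a finitely generated, graded $\C[U]$-module $\KHI^-(K) = \bigoplus_i \KHI^-(K,i)$ of rank one, on which $U$ has degree $-1$, together with exact sequences
\[ \cdots \to \KHI^-(K,i+1) \xrightarrow{U} \KHI^-(K,i) \to \KHI(K,i) \to \KHI^-(K,i+1) \xrightarrow{U} \cdots. \]
\end{theorem}

We let $\tau(K)$ be the largest grading of a homogeneous, non-torsion element of $\KHI^-(K)$.

\begin{theorem}[\cite{ghosh-li}] \label{thm:ghosh-li}
If $K \subset S^3$ has bridge index $b$, then $U^{b-1}$ annihilates the torsion submodule of $\KHI^-(K)$.
\end{theorem}

The reason for this is the same as in \cite{jmz}.  Ghosh and Li's inequality for knot cobordisms shows that if there is a concordance from a knot $J$ to the unknot with $M$ local maxima, then $U^M$ annihilates the torsion in $\KHI^-(J)$.  When $J$ is the connected sum of $K$ with its reversed mirror, $b-1$ band moves turn $J$ into a $b$-component unlink, so we can take $M=b-1$.  The connected sum formula of \cite[Theorem~1.1]{ghosh-zemke} then exhibits $\KHI^-(K)$ as a summand of $\KHI^-(J)$.

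We only need the following consequence of these two theorems.

\begin{lemma} \label{lem:gaps}
Suppose that $K$ has bridge index $b$.  If $d_i \neq 0$ and $i \neq \tau(K)$, then $d_j \neq 0$ for some $j$ with $1 \leq |i-j| \leq b-1$.
\end{lemma}

\begin{proof}
The exact sequence of Theorem~\ref{thm:minus} gives
\[ d_i = \dim_\C (\coker U)_i + \dim_\C (\ker U)_{i+1}, \]
where subscripts indicate gradings.  Decompose $\KHI^-(K)$ into cyclic summands with homogeneous generators.  The single free summand contributes only to $d_{\tau(K)}$, so some torsion summand $\C[U]/(U^n)$ contributes to $d_i$.  If its generator lies in grading $m$, then it contributes to exactly $d_m$ and $d_{m-n}$.  One of these indices is $i$, and we take $j$ to be the other.  Then $|i-j|=n$, and $1 \leq n \leq b-1$ by Theorem~\ref{thm:ghosh-li}.
\end{proof}

\section{Homology of orders 1, 3, and 5} \label{sec:135}

A nontrivial knot $K\subset S^3$ is called an \emph{instanton L-space knot} if there is a rational $r>0$ for which the framed instanton homology $I^\#(S^3_r(K))$ has dimension $|H_1(S^3_r(K))|$.  We collect what we need to know about such knots.

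\begin{theorem} \label{thm:l-space}
Let $K \subset S^3$ be a knot of genus $g \geq 2$.
\begin{enumerate}[label=(\alph*)]
\item \label{i:li-liang} If $d_i=1$ for $|i| \in \{0,g-1,g\}$ and $d_i=0$ otherwise, then $K$ or its mirror is an instanton L-space knot \cite[Theorem~1.4]{li-liang}.
\item \label{i:structure} If $K$ is an instanton L-space knot, then $d_i=|a_i|$ for all $i$ and the nonzero $a_i$ alternate in sign \cite[Theorem~1.9]{li-ye}, and $|\tau(K)|=g$ \cite{bs-concordance,glw} (see also \cite[Theorem~5.11]{li-ye}).
\item \label{i:frw} If $K$ is an instanton L-space knot and $g=2$, then $K=T_{2,5}$ \cite[Corollary~1.4]{frw}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Theorem~\ref{thm:khi} and our hypothesis give
\[ \det(K) = \Big| \sum_i (-1)^i a_i \Big| \leq \sum_i |a_i| \leq \sum_i d_i \leq \det(K). \]
These are therefore all equalities, so there is a sign $\epsilon$ such that
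\begin{equation} \label{eq:signs}
a_i = \epsilon(-1)^i d_i \quad\text{for all } i.
\end{equation}
Since $\Delta_K(1)=1$ and $\det(K) \leq 5$, we have
\begin{equation} \label{eq:sums}
\sum_i (-1)^i d_i = \pm1, \qquad \sum_i d_i \leq 5.
\end{equation}

If $g=0$ then $K$ is the unknot.  If $g=1$ then \eqref{eq:sums} reads $d_0-2d_1=\pm1$ and $d_0+2d_1 \leq 5$, so $4d_1 \leq 6$ and $d_1=1$.  Then $K$ is a fibered knot of genus 1, hence a trefoil or the figure eight.

Suppose now that $g \geq 2$.  We claim that $d_{g-1} \neq 0$.  At least one of $g$ and $-g$ differs from $\tau(K)$, so by Lemma~\ref{lem:gaps} and symmetry, the only alternative is that $d_{g-1}=0$ and $d_{g-2} \neq 0$.  If $g=2$, this would put all of $\KHI(K)$, of dimension at least $3$, in even gradings.  If $g \geq 3$, it would put at least four of its at most five dimensions in the gradings $\pm g$ and $\pm(g-2)$, which have the same parity.  Either way the alternating sum in \eqref{eq:sums} would have absolute value at least $3$, and the claim follows.

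Thus $d_i \neq 0$ in the four gradings $\pm g$ and $\pm(g-1)$, and $d_0$ is odd by \eqref{eq:sums} and symmetry.  This accounts for five dimensions, so Theorem~\ref{thm:l-space}\ref{i:li-liang} applies.  As the statement we are proving is invariant under mirroring, we may assume that $K$ is an instanton L-space knot.

Theorem~\ref{thm:l-space}\ref{i:structure} now gives two constraints on the gap between the gradings $0$ and $g-1$.  First, $\tau(K) \neq 0$, so Lemma~\ref{lem:gaps} with $i=0$ shows that $g-1 \leq 2$.  Second, $a_0$ and $a_{g-1}$ are consecutive nonzero coefficients, so they have opposite signs, and by \eqref{eq:signs} this means that $g-1$ is odd.  Therefore $g=2$, and $K=T_{2,5}$ by Theorem~\ref{thm:l-space}\ref{i:frw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By a theorem of Birman and Hilden \cite{birman-hilden}, every closed, orientable 3-manifold of Heegaard genus 2 is the double cover of $S^3$ branched over a link of bridge index at most 3.  Let $K$ be such a link for $Y$.  It has $1+\dim H_1(Y;\Z/2\Z)=1$ component, and its determinant is $|H_1(Y;\Z)| \in \{1,3,5\}$.

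Suppose that $Y$ is $\SU(2)$-abelian.  The Heegaard splitting shows that $\pi_1(Y)$ is generated by two elements, so $\dim_\C\KHI(K) \leq \det(K)$ by Proposition~\ref{prop:dimension}.  Then $K$ is one of the knots listed in Theorem~\ref{thm:knots}.  All of these have bridge index at most 2, so $Y$ is $S^3$ or a lens space, and this contradicts the assumption that its Heegaard genus is 2.
\end{proof}

\begin{remark}
Theorem~\ref{thm:knots} fails for 4-bridge knots.  The $(2,5)$-cable of the right-handed trefoil has bridge index 4 and Alexander polynomial
\[ t^4-t^3+1-t^{-3}+t^{-4}. \]
It is an instanton L-space knot, because $11$-surgery on it is $\frac{11}{4}$-surgery on the trefoil, to which \cite[Theorem~1.15]{bs-lspace} applies.  By Theorem~\ref{thm:l-space}\ref{i:structure} it satisfies $\dim_\C\KHI = \det = 5$.  Thus the order-$5$ case cannot be settled by the bound of Proposition~\ref{prop:dimension} alone.  The further input is an obstruction to symplectic fillings in \cite{bs-genus}, and it is Lemma~\ref{lem:gaps} here.
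\end{remark}

\end{document}
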